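\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}

\title{A short proof of a bound for almost-equidistant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite subset of $\mathbb R^d$ is \textit{almost-equidistant} if each of its three-point subsets contains a pair at distance $1$. We give a short linear algebraic proof that such a set has at most $5d^{4/3}$ points. This implies both Polyanskii's bound $5d^{13/9}$ and the bound $O(d^{4/3})$ of Kupavskii, Mustafa and Swanepoel.
\end{abstract}

\maketitle

\section{Introduction}

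A set of unit vectors in $\mathbb R^d$ is \textit{almost orthogonal} if each triple of its elements contains an orthogonal pair. Answering a question of Erd\H{o}s, Rosenfeld~\cite{R} showed that such a set has at most $2d$ elements; other proofs are due to Pudl\'ak~\cite{Pu} and Deaett~\cite{D}. Bezdek and L\'angi~\cite{BL} replaced the right angle by a fixed obtuse angle and obtained the bound $2d+2$. These arguments rely on a certain matrix being positive semidefinite.

A finite set $V\subset\mathbb R^d$ is \textit{almost-equidistant} if each triple of distinct points of $V$ contains a pair at distance $1$. Let $f_{\mathrm{ae}}(d)$ be the maximum size of such a set. Here the relevant matrix may have a negative eigenvalue, and this makes the problem harder. Balko, P\'or, Scheucher, Swanepoel and Valtr~\cite{BPSSV} proved that $f_{\mathrm{ae}}(d)\geq 2d+4$ for $d\geq 3$ and that $f_{\mathrm{ae}}(d)=O(d^{3/2})$. Polyanskii~\cite[Theorem~1]{P1} lowered the upper bound to $5d^{13/9}$. Kupavskii, Mustafa and Swanepoel~\cite{KMS} then obtained $O(d^{4/3})$, and Polyanskii~\cite{P2} found a second proof of their estimate. The purpose of this note is to derive all these upper bounds by a simpler argument, in the following explicit form.

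\begin{theorem}\label{theorem:main}
For every $d\geq 1$, we have $f_{\mathrm{ae}}(d)\leq 5d^{4/3}$. In particular, $f_{\mathrm{ae}}(d)\leq 5d^{13/9}$.
\end{theorem}

Section~\ref{section:preliminaries} contains two lemmas, from which Theorem~\ref{theorem:main} is deduced in Section~\ref{section:proof}. Section~\ref{section:discussion} explains what is borrowed from the earlier proofs and what is new. Section~\ref{section:problems} concerns the conjectured linear bound.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Properties of Euclidean distance matrices}
Given any non-empty set $V=\{\mathbf v_1,\dots,\mathbf v_n\}\subset\mathbb R^d$, let $\mathbf M$ be the symmetric $n\times n$ matrix with entries
\[
m_{ij}:=1-\|\mathbf v_i-\mathbf v_j\|^2,
\]
and let $\mathbf e:=(1,\dots,1)/\sqrt n\in\mathbb R^n$. Eigenvalues are always counted with multiplicity. The first sentence of the next lemma is equivalent to~\cite[Corollary~4]{P1}; the second sentence is our main tool.

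\begin{lemma}\label{lemma:negative}
The matrix $\mathbf M$ has rank at most $d+2$ and at most one negative eigenvalue. If $-\mu$ is such an eigenvalue, then $\mu^2\leq\frac43\|\mathbf M\mathbf e\|^2$.
\end{lemma}

\begin{proof}
With $a_i:=\frac12-\|\mathbf v_i\|^2$, we have
\[
m_{ij}=a_i+a_j+2\langle\mathbf v_i,\mathbf v_j\rangle.
\]
Thus $\mathbf M$ is a sum of three matrices of ranks at most $1$, $1$ and $d$. The same formula gives the classical inequality (see~\cite{S})
\begin{equation}\label{equation:positive}
\langle\mathbf M\mathbf y,\mathbf y\rangle=2\Bigl\|\sum_{i=1}^n y_i\mathbf v_i\Bigr\|^2\geq 0\quad\text{whenever }\mathbf y=(y_1,\dots,y_n)\perp\mathbf e.
\end{equation}
If there were two negative eigenvalues, the plane spanned by their eigenvectors would contain a non-zero vector orthogonal to $\mathbf e$, and this vector would violate~\eqref{equation:positive}.

Let $\mathbf x$ be a unit eigenvector for $-\mu$. Write $\mathbf x=t\mathbf e+\mathbf y$ with $\mathbf y\perp\mathbf e$, so that $\|\mathbf x+\mathbf y\|^2=t^2+4(1-t^2)=4-3t^2$. By~\eqref{equation:positive} and the symmetry of $\mathbf M$,
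\[
\mu\leq\langle\mathbf M\mathbf y,\mathbf y\rangle-\langle\mathbf M\mathbf x,\mathbf x\rangle
=-t\langle\mathbf M\mathbf e,\mathbf x+\mathbf y\rangle
\leq\sqrt{t^2(4-3t^2)}\,\|\mathbf M\mathbf e\|.
\]
Finally, $t^2(4-3t^2)=\frac43-3\bigl(t^2-\frac23\bigr)^2\leq\frac43$.
\end{proof}

\subsection{Properties of almost-equidistant sets}
Now let $V$ be almost-equidistant, and let $G$ be the graph on $V$ joining the pairs at distance $1$. By definition, $G$ has no anticlique of size $3$. It has no clique of size $d+2$ either, since points that are pairwise at distance $1$ are affinely independent. The next lemma restates~\cite[Lemmas~5 and~6]{P1}; the use of the trace of the cube goes back to Rosenfeld~\cite{R}.

\begin{lemma}\label{lemma:trace}
Each row of $\mathbf M$ has at most $d+2$ non-zero entries. Moreover, $\tr(\mathbf M)=n$ and $\tr(\mathbf M^3)=3\tr(\mathbf M^2)-2n$.
\end{lemma}

\begin{proof}
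The diagonal entries of $\mathbf M$ equal $1$, so $\tr(\mathbf M)=n$. The other non-zero entries in row $i$ correspond to the non-neighbors of $\mathbf v_i$. These form a clique, so there are at most $d+1$ of them.

The matrix $\mathbf M-\mathbf I$ has zero diagonal, so a non-zero term in the expansion of $\tr((\mathbf M-\mathbf I)^3)$ would be a product $m_{ij}m_{jk}m_{ki}$ with distinct $i,j,k$. Each such product has a zero factor. Hence
\[
0=\tr\bigl((\mathbf M-\mathbf I)^3\bigr)=\tr(\mathbf M^3)-3\tr(\mathbf M^2)+3n-n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

Let $V\subset\mathbb R^d$ be an almost-equidistant set of $n\geq 1$ points, and put $r:=d+2$. By Lemma~\ref{lemma:negative}, we can list the non-zero eigenvalues of $\mathbf M$, adding zeros if necessary, as $\lambda_1,\dots,\lambda_r$. Let $-\mu$ be the only negative one, and put $\mu:=0$ if there is none. Let $q>0$ be the quadratic mean of the list, so that
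\[
rq^2=\sum_{i=1}^r\lambda_i^2=\tr(\mathbf M^2)=\sum_{i,j=1}^n m_{ij}^2.
\]
Since $\lambda_1+\dots+\lambda_r=n$, the Power Mean Inequality gives
\begin{equation}\label{equation:means}
\frac nr\leq q\leq\Bigl(\frac1r\sum_{i=1}^r|\lambda_i|^3\Bigr)^{1/3}.
\end{equation}
Each row of $\mathbf M$ has at most $r$ non-zero entries. Thus Lemma~\ref{lemma:negative} and the Cauchy--Schwarz Inequality, applied to each row, yield
\begin{equation}\label{equation:mu}
\mu^2\leq\frac{4}{3n}\sum_{i=1}^n\Bigl(\sum_{j=1}^n m_{ij}\Bigr)^2\leq\frac{4r}{3n}\sum_{i,j=1}^n m_{ij}^2=\frac{4r^2q^2}{3n}.
\end{equation}
Combining \eqref{equation:means}, Lemma~\ref{lemma:trace} and \eqref{equation:mu}, we get
\[
rq^3\leq\sum_{i=1}^r|\lambda_i|^3=\tr(\mathbf M^3)+2\mu^3\leq 3rq^2+\frac{16r^3q^3}{(3n)^{3/2}}.
\]
Dividing by $rq^3$ and using $1/q\leq r/n$, we arrive at
\begin{equation}\label{equation:main}
1\leq\frac{3r}{n}+\frac{16r^2}{(3n)^{3/2}}.
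\end{equation}
This already shows that $n=O(d^{4/3})$, and it remains to check the constant.

Let $d\geq 8$, so that $r\leq 5d/4$. If $n>5d^{4/3}$, then $n>10d$, and the right-hand side of~\eqref{equation:main} is less than $\frac38+\frac{25}{15^{3/2}}<\frac38+\frac12<1$, a contradiction.

For $d\leq 7$ we use the Erd\H{o}s--Szekeres bound~\cite{ES}: every graph with at least $\binom{s+1}{2}$ vertices has a clique of size $s$ or an anticlique of size $3$. Applied to $G$ with $s=d+2$, it shows that $n$ is at most $5,9,14,20,27,35,44$ for $d=1,\dots,7$, respectively. The first four values are at most $5d$, and the last three are at most $7d<5d^{4/3}$.
\qed

\section{Discussion}\label{section:discussion}

We know of three earlier proofs that reach the exponent $13/9$ or better. Each of them needs metric estimates for points near a unit simplex.

Kupavskii, Mustafa and Swanepoel~\cite{KMS}, building on~\cite{BPSSV}, choose a largest clique and split $V$ according to the number of neighbors in it. One part is bounded by double counting. For the other part, they estimate the entries of a Gram matrix by means of centroids of simplices and Bessel's inequality, and then apply a lower bound on the rank in terms of traces. That rank bound, also used in~\cite{Pu,D}, is the first inequality in~\eqref{equation:means}.

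The two proofs of Polyanskii are the closest to ours. We take from them the matrix (his $\mathbf U$ is our $\mathbf I-\mathbf M$) and the idea that, by Rosenfeld's trace identity, a large set forces the single exceptional eigenvalue to be large. Most of the work in those proofs goes into excluding this possibility. In~\cite{P1} this takes the Gershgorin Circle Theorem, a lemma on intersections of spheres, and the theorems of Rosenfeld and Bezdek--L\'angi. In~\cite{P2}, computations with barycenters give an inequality for the largest absolute value of a row sum of $\mathbf M$. That inequality confines $V$ to a ball of radius close to $1/\sqrt2$, and a separate theorem treats such balls.

The new step is~\eqref{equation:mu}. We also use the row sums, but we take their quadratic mean instead of their maximum, and we bound $\mu$ only relative to $q$. The unknown scale $q$ then cancels from the main term. Consequently, no individual distance has to be estimated, no clique or subset has to be chosen, and no result about sets on spheres or in balls is needed.

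\section{Open problems}\label{section:problems}

Our argument does not settle the following conjecture~\cite[Conjecture~12]{P1}.

\begin{conjecture}[Polyanskii]\label{conjecture:linear}
$f_{\mathrm{ae}}(d)=O(d)$.
\end{conjecture}

It does give a linear bound when all cliques of $G$ have size $O(d^{2/3})$.

\begin{proposition}\label{proposition:clique}
If an almost-equidistant set $V\subset\mathbb R^d$ contains no $k$ points that are pairwise at distance $1$, then
\[
|V|\leq 3(d+2)+2.12\,k(d+2)^{1/3}.
\]
\end{proposition}

\begin{proof}
Each row of $\mathbf M$ now has at most $k$ non-zero entries, so \eqref{equation:mu} becomes $\mu^2\leq 4krq^2/(3n)$, and \eqref{equation:main} becomes $1\leq 3r/n+16k^{3/2}r^{1/2}/(3n)^{3/2}$. If $n>3r$, it follows that
\[
(n-3r)^{3/2}\leq(n-3r)\sqrt n\leq 16(k/3)^{3/2}r^{1/2}.
\]
Raise this to the power $2/3$ and note that $16^{2/3}/3<2.12$.
\end{proof}

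Taking $k=d+2$, we obtain $f_{\mathrm{ae}}(d)\leq(2.12+o(1))d^{4/3}$. Proposition~\ref{proposition:clique} also shows that, in order to prove $f_{\mathrm{ae}}(d)=o(d^{4/3})$, it suffices to treat sets containing a unit simplex with at least $\varepsilon d$ vertices, for each fixed $\varepsilon>0$.

\end{document}
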